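\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Dp}{\mathrm{D^{perf}}}
\newcommand{\Ds}{\mathrm{D_{sg}}}
\DeclareMathOperator{\Esp}{Esp}
\DeclareMathOperator{\Spp}{Spp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Param}{Param}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ann}{ann}
\newcommand{\V}{\mathrm{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
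\newcommand{\II}{\mathbb{I}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}

\title[A short proof of the Matsui--Takahashi theorem]
{A short proof of the Matsui--Takahashi theorem\\
on spectra of derived and singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsui and Takahashi attached spectra to the perfect, bounded derived and
singularity categories of a commutative noetherian ring, and compared them
with the Zariski spectrum and the singular locus. We prove their main theorem
from textbook commutative algebra. No classification of thick subcategories is
assumed, and no theory of complexity, support varieties or proxy smallness is
used. For the bounded derived category, the proof removes the complete
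intersection hypothesis. The classification theorems of Hopkins--Neeman and of
Takahashi, which were inputs to the original proof, come out as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Rings are commutative and noetherian, and modules are finitely generated. Let
$\cT$ be one of $\Dp(R)$, $\Db(R)$ and $\Ds(R)=\Db(R)/\Dp(R)$. For an ideal
$I$, let $K(I)$ be the Koszul complex on a generating set of $I$. A redundant
generator replaces $K$ by $K\oplus K[1]$, so the choice does not affect
membership in a thick subcategory. Put
\[
\begin{array}{lll}
\XX=\Spec R, & G(I)=K(I) & \text{if $\cT=\Dp(R)$ or $\Db(R)$},\\[2pt]
\XX=\Sing R, & G(I)=R/I  & \text{if $\cT=\Ds(R)$}.
\end{array}
\]
For $M\in\cT$, we write $M_\p=0$ if $M_\p$ is zero in the corresponding
category over $R_\p$. Set
\[
\Supp M=\{\p\in\Spec R: M_\p\ne0\}\subseteq\XX,\qquad
\cS(\p)=\{M\in\cT: M_\p=0\}\quad(\p\in\XX).
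\]

The following definitions are those of \cite{MT}. A thick subcategory $\cP$ is
\emph{prime} if the set of ideals
\[
\II(\cP)=\{I:\ \V(I)\subseteq\XX,\ G(I)\notin\cP\}
\]
has a unique maximal element $\fs(\cP)$. As $R$ is noetherian, this is then
its greatest element. The prime thick subcategories form a space $\Esp\cT$,
whose closed sets are the intersections of sets $\Spp M=\{\cP:M\notin\cP\}$.
A thick subcategory is \emph{radical} if it is the intersection of a (possibly
empty) family of primes. It is \emph{tame} if it equals
$\{M:\Supp M\subseteq W\}$ for some $W\subseteq\XX$. Finally, $\Param\cT$
consists of the sets $\bigcup_{M\in\cX}\Spp M$ with $\cX$ thick.\footnote{The
bijection between radical thick subcategories and $\Param\cT$
\cite[Theorem 1.2]{MT} is formal, and holds for any choice of primes. The maps
$\cX\mapsto\{\cP:\cX\subseteq\cP\}$ and $U\mapsto\bigcap_{\cP\in U}\cP$ form a
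Galois connection, so they are inverse bijections between their images. Now
take complements in $\Esp\cT$.}

A subset of a space is \emph{Thomason} if it is a union of closed sets with
quasi-compact complements. A local ring is a \emph{complete intersection} if
its completion is a regular local ring modulo a regular sequence. It is a
\emph{hypersurface} if the sequence can be taken of length at most one.

\begin{thm}\label{main}
Consider the following conditions.
\begin{enumerate}[\rm(i)]
\item $\Esp\cT$ and $\XX$ have the same Krull dimension.
\item $\Esp\cT$ and $\XX$ are homeomorphic.
\item $\fs:\Esp\cT\rightleftarrows\XX:\cS$ are mutually inverse homeomorphisms.
\item The tame thick subcategories coincide with the radical ones.
\end{enumerate}
Then:
\begin{enumerate}[\rm(A)]
\item For $\cT=\Dp(R)$, all four conditions hold.
\item For $\cT=\Db(R)$, with $R$ local and $\dim R>0$, each condition is
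equivalent to $R$ being regular.
\item For $\cT=\Ds(R)$, with $R$ an excellent local complete intersection,
each condition is equivalent to $R$ being a hypersurface.
\end{enumerate}
In each case, when the conditions hold, $\Param\cT$ is the set of Thomason
subsets of $\Esp\cT$.
\end{thm}

This is the main theorem of Matsui and Takahashi \cite[Theorem 1.3]{MT},
except that in (B) they also assume that $R$ is a complete intersection.

\subsection*{Previous proofs}
The proof in \cite{MT} quotes the following results:
\begin{itemize}
\item the Hopkins--Neeman classification for perfect complexes \cite{Ho,Ne};
\item Takahashi's classification for hypersurfaces, and his generation theorem
for Gorenstein rings \cite{T10};
\item proxy smallness over complete intersections (Dwyer--Greenlees--Iyengar,
Pollitz);
\item Gulliksen's characterization of complete intersections by Betti numbers,
and a result of Bergh producing modules of complexity one.
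\end{itemize}
For condition (i) it also develops a theory of tame interiors and covers, and
obtains covers from Stevenson's classification for complete intersections
\cite{St}.

I know of no later proof of the theorem itself, but there are other routes to
its ingredients. Carlson and Iyengar \cite[\S3]{CI} give a compact proof of
the Hopkins--Neeman theorem. It goes through the tensor nilpotence theorem,
proved by reduction to domains and induction on dimension. Takahashi's theory
of dominant local rings \cite{T23} gives a classification over locally
dominant rings, and shows that a complete intersection is dominant exactly
when it is a hypersurface; see \cite{KT} for a recent account. Matsui
\cite{Ma} proves related results for a different notion of prime, again using
the classification theorems.

\subsection*{What is new}
The proof in Sections \ref{s:prelim}--\ref{s:extra} uses none of the results
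above. There are three simplifications.
\begin{enumerate}[(1)]
\item We treat one prime $\cP$ at a time and classify nothing else. Primality
puts the cones of all $s\notin\fs(\cP)$ in $\cP$, so we may clear
denominators. For perfect complexes, one prime filtration then replaces the
tensor nilpotence theorem. For hypersurfaces, the problem reduces to one short
exact sequence.
\item The two converses, for both (i) and (iv), follow from one explicit
extra prime. This replaces covers and proxy smallness, and it gives (B) for
all local rings of positive dimension.
\item In case (C), the extra prime comes from a cyclic module. Its two
required properties both follow from Serre's regularity criterion. This
replaces the theory of complexity.
\end{enumerate}
Section \ref{s:class} is not needed for Theorem \ref{main}. It shows that every
thick subcategory of $\Dp(R)$ or $\Ds(R)$ is radical, for any $R$, and so
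recovers the classification theorems.

Several devices are borrowed. Tensoring copies of the fibre of
$R\to\Hom(M,M)$ is the idea of Hopkins and Neeman \cite{Ho,Ne}. Lemma
\ref{gen} is a variant of a result of Schoutens \cite{Sc}. The exact sequence
in Lemma \ref{local} is the classical almost split sequence; for the artinian
case of that lemma see \cite{T11}, and for reduction modulo a regular sequence
compare \cite{DKT,T23}. Testing projective dimension over an intermediate
hypersurface goes back to Avramov \cite{Av}. Artinian hypersurface quotients
are used as test modules by Briggs, Grifo and Pollitz \cite{BGP}. The
comparison of chains in $\XX$ and $\Esp\cT$ is from \cite{MT}.

\section{Preliminaries}\label{s:prelim}

Tensor products of complexes are derived. Since $R$ generates $\Dp(R)$, thick
subcategories are closed under tensoring with perfect complexes. Morphisms in
$\Db(R)$ commute with localization. We use the Auslander--Buchsbaum--Serre
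theorem, and basic facts on completions and Cohen--Macaulay rings, as in
\cite{BH}. If $(B,\n)$ is local and $x\in\n$ is regular on a module $N\ne0$,
then by \cite[1.3.5, 1.3.6]{BH}
\begin{equation}\label{pd}
\pd_B N/xN=\pd_BN+1,\qquad\text{and}\qquad
\pd_{B/(x)}N/xN=\pd_BN\ \text{ if $x$ is also $B$-regular}.
\end{equation}
We name three further standard facts.

\smallskip\noindent
\textbf{(D)} \emph{If an ideal $I$ annihilates the homology of $M\in\Db(R)$,
then $M$ is an iterated extension of shifts of modules $R/\q$ with
$\q\in\V(I)$.}

Indeed, truncate $M$ and take prime filtrations of its homology modules.

\smallskip\noindent
\textbf{(K)} \emph{For $M\in\cT$, one has $M_\p=0$ if and only if
$s\cdot1_M=0$ in $\cT$ for some $s\notin\p$. In that case $M$ is a direct
summand, in $\cT$, of $\cone(s\cdot1_M)=K(s)\otimes M$.}

Only the ``only if'' part for $\Ds(R)$ needs comment. Replacing $M$ by a high
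syzygy, we may assume that $M$ is a module and $M_\p$ is free. A surjection
$R^r\to M$ then splits at $\p$. Hence $s\cdot1_M$ factors through $R^r$ for
some $s\notin\p$.

\smallskip\noindent
\textbf{(P)} \emph{A local ring $(B,\n)$ has a system of parameters that is
part of a minimal generating set of $\n$.}

Indeed, for $i<\dim B$, prime avoidance gives $x_{i+1}\in\n$ outside
$\n^2+(x_1,\dots,x_i)$ and outside the minimal primes of $(x_1,\dots,x_i)$.

\subsection*{The maps $\cS$ and $\fs$}
By (K), $\Supp M=\V(\ann 1_M)$ is closed in $\Spec R$. We have
$\Supp G(I)\subseteq\V(I)$ for every $I$, and $\p\in\Supp G(\p)$ for
$\p\in\XX$. Therefore $\Supp G(\p)=\V(\p)\subseteq\XX$ for $\p\in\XX$, and
$\cS(\p)$ is prime with $\fs(\cS(\p))=\p$. In particular, $\cS$ is injective.
It reverses inclusions because supports are closed.

Conversely, let $\cP$ be prime and $\p=\fs(\cP)$. We check that $\p\in\XX$.
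For $\Ds(R)$, fact (D) gives $\q\in\V(\p)\subseteq\XX$ with $R/\q\notin\cP$,
and $\q=\p$ by maximality. In the other two cases $\p\neq R$, since $K(R)=0$.
If $a,b\notin\p$, then $K(a),K(b)\in\cP$, so $K(ab)\in\cP$ by the octahedral
axiom. Thus $K(\p+(ab))=K(\p)\otimes K(ab)\in\cP$, and so $ab\notin\p$.

\begin{lem}\label{formal}
Suppose that $\cP=\cS(\fs(\cP))$ for every prime $\cP$. Then {\rm(iv)} holds.
If moreover $\XX$ is closed in $\Spec R$, then {\rm(i)--(iii)} hold, and
$\Param\cT$ is the set of Thomason subsets.
\end{lem}

\begin{proof}
Condition (iv) follows from
$\{M:\Supp M\subseteq W\}=\bigcap_{\p\in\XX\setminus W}\cS(\p)$.

The map $\cS$ is a bijection with inverse $\fs$, and it carries $\Supp M$ onto
$\Spp M$. If $\XX$ is closed, every closed subset of $\XX$ is a support,
because $\bigcup_{i=1}^r\V(\p_i)=\Supp\bigoplus_{i=1}^rG(\p_i)$. This gives
(iii), hence (ii) and (i).

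For any class $\cE$ of objects, the set
$\bigcup_{M\in\cE}\Spp M=\{\cP:\cE\not\subseteq\cP\}$ depends only on the
thick subcategory generated by $\cE$. So $\Param\cT$ consists of all unions of
closed sets. In a noetherian space these are the Thomason subsets.
\end{proof}

\section{Perfect complexes}

\begin{prop}\label{perf}
If $\cP$ is prime in $\Dp(R)$ and $\p=\fs(\cP)$, then $\cP=\cS(\p)$.
\end{prop}

\begin{proof}
We have $K(s)\in\cP$ for all $s\notin\p$, so $\cS(\p)\subseteq\cP$ by (K).
Suppose that some $M\in\cP$ has $M_\p\ne0$. We shall show that
$K(\p)\in\cP$, which is a contradiction.

Let $\Sigma$ be the class of morphisms $f:F\to R$ in $\Dp(R)$ whose cone lies
in $\cP$. It contains $s:R\to R$ for $s\notin\p$. It is closed under tensor
products: for $f:F\to R$ and $f':F'\to R$ we have
$f\otimes f'=f'\circ(f\otimes F')$, whose cone is an extension of $\cone(f')$
by $\cone(f)\otimes F'$. Call $Y\in\Db(R)$ \emph{torsion} if $f\otimes Y=0$
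for some $f\in\Sigma$.

\emph{Torsion objects are closed under shifts and extensions.} Shifts are
clear. Let $Y'\xrightarrow{i}Y\xrightarrow{\pi}Y''\to Y'[1]$ be an exact
triangle, with $f\otimes Y'=0$ and $f'\otimes Y''=0$. Then
$\pi\circ(f'\otimes Y)=(f'\otimes Y'')\circ(F'\otimes\pi)=0$. So
$f'\otimes Y=i\circ h$ for some $h:F'\otimes Y\to Y'$, and
\[
f\otimes f'\otimes Y=f\otimes(i\circ h)=i\circ(f\otimes Y')\circ(F\otimes h)=0.
\]

\emph{The module $R/\q$ is torsion for every $\q\in\V(\p)$.} If $\q\neq\p$,
use any $s\in\q\setminus\p$. For $\q=\p$, form the exact triangle
\[
F\xrightarrow{\ f\ }R\xrightarrow{\ 1\mapsto1_M\ }\mathbf{R}\!\Hom_R(M,M)
\longrightarrow F[1].
\]
Its third term is $\mathbf{R}\!\Hom_R(M,R)\otimes M\in\cP$, so $f\in\Sigma$.
Now extend scalars to the residue field $\kappa$ of $R_\p$. By Nakayama's
lemma $M\otimes\kappa\ne0$, so the second map becomes a nonzero morphism out
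of $\kappa$ in $\Db(\kappa)$. Such a morphism is a split monomorphism, so
$f\otimes\kappa=0$. Thus $f\otimes R/\p$ vanishes after localizing at $\p$.
Hence $sf\otimes R/\p=0$ for some $s\notin\p$, and $sf=s\otimes f\in\Sigma$.

By (D), it follows that $K(\p)$ is torsion, say $g\otimes K(\p)=0$ with
$g\in\Sigma$. Then $K(\p)$ is a direct summand of
$\cone(g)\otimes K(\p)\in\cP$.
\end{proof}

\section{Hypersurfaces}

The first lemma holds for every ring $R$.

\begin{lem}\label{gen}
Let $\cP$ be a thick subcategory of $\Ds(R)$.
\begin{enumerate}[\rm(a)]
\item If $\q$ is maximal among the prime ideals with $R/\q\notin\cP$, then
$\q\in\II(\cP)$.
\item If $\cP$ is prime and $\p=\fs(\cP)$, then $\cS(\p)\subseteq\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise $R_\q$ is regular. By (K), $R/\q$ is then a direct summand in
$\Ds(R)$ of $K(s)\otimes R/\q\cong R/(\q+(s))$ for some $s\notin\q$. The
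latter lies in $\cP$ by (D) and the maximality of $\q$, a contradiction.

(b) By (a), $R/\q\in\cP$ for every prime ideal $\q\not\subseteq\p$. So (D)
gives $K(s)\otimes M\in\cP$ for all $s\notin\p$ and all $M$. Now apply (K).
\end{proof}

Consider the following condition on a local ring $B$, where $\edim$ denotes
embedding dimension:
\begin{equation}\tag{$*$}
B\text{ is Cohen--Macaulay and }\edim B\le\dim B+1.
\end{equation}

\begin{lem}\label{local}
Let $B$ satisfy $(*)$. Let $\cC$ be a class of $B$-modules that is closed
under direct summands and has the two-out-of-three property for short exact
sequences. If $\cC$ contains $B$ and a module $N$ with $\pd_BN=\infty$, then
it contains the residue field.
\end{lem}

\begin{proof}
Passing to a high syzygy, we may assume that $N$ is maximal Cohen--Macaulay.
Choose a system of parameters $\boldsymbol x$ as in (P). It is regular on $B$
and on $N$. So $N/\boldsymbol xN$ lies in $\cC$, and by \eqref{pd} it has
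infinite projective dimension over $B$, whereas $A=B/(\boldsymbol x)$ has
finite projective dimension.

The ring $A$ is artinian, say of length $\ell$, and its maximal ideal is
principal, say $(t)$. Every $A$-module is therefore a direct sum of modules
$A_i=A/(t^i)$. Since $N/\boldsymbol xN$ is not $A$-free, there is a least $i$
with $0<i<\ell$ and $A_i\in\cC$. The exact sequence
\[
0\longrightarrow A_i\xrightarrow{\ a\mapsto(a,\,ta)\ }A_{i-1}\oplus A_{i+1}
\xrightarrow{\ (b,c)\mapsto tb-c\ }A_i\longrightarrow0
\]
shows that $A_{i-1}\in\cC$. Hence $i=1$, and $A_1$ is the residue field.
\end{proof}

\begin{prop}\label{hyp}
Let $\cP$ be prime in $\Ds(R)$ and $\p=\fs(\cP)$. If $R_\p$ satisfies $(*)$,
then $\cP=\cS(\p)$.
\end{prop}

\begin{proof}
Lemma \ref{gen} gives $\cS(\p)\subseteq\cP$. If $L,L'$ are $R$-modules with
$L_\p\cong L'_\p$ as modules, then some homomorphism $L\to L'$ is an
isomorphism at $\p$, and its cone lies in $\cS(\p)$. So whether a module $L$
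lies in $\cP$ depends only on the module $L_\p$.

Let $\cC$ be the class of $R_\p$-modules isomorphic to $L_\p$ for a module
$L\in\cP$. All modules and short exact sequences over $R_\p$ are localizations
of ones over $R$. Hence $\cC$ is closed under summands and has the
two-out-of-three property. It contains $R_\p$. It does not contain the residue
field, since $R/\p\notin\cP$. By Lemma \ref{local}, every module in $\cC$ has
finite projective dimension. Since every object of $\Ds(R)$ is a shift of a
module, $\cP\subseteq\cS(\p)$.
\end{proof}

\section{An extra prime, and the proof of the theorem}\label{s:extra}

\begin{lem}\label{test}
Let $(R,\m,k)$ be a local complete intersection that is not a hypersurface.
Then $\Ds(R)$ has a thick subcategory $\cF$ that contains an object $A$ with
$\Supp A=\{\m\}$, but does not contain $k$.
\end{lem}

\begin{proof}
Write $\widehat R=Q/(f_1,\dots,f_c)$, where $(Q,\n)$ is regular of dimension
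$e$ and $f_1,\dots,f_c$ is a regular sequence in $\n^2$. Here $c\ge2$. Since
$\dim\widehat R<e$, fact (P) for $\widehat R$ gives a regular system of
parameters $y_1,\dots,y_{e-1},t$ of $Q$ such that
\[
A=\widehat R/(y_1,\dots,y_{e-1})
\]
has finite length. Thus $A$ is an $R$-module of finite length, and
$\widehat R\otimes_RA\cong A$.

The ring $D=Q/(y_1,\dots,y_{e-1})$ is a discrete valuation ring. Its ideal
$(f_1,\dots,f_c)D$ is nonzero, and is generated by one of the $f_i$, say
$f_1$. Subtracting multiples of $f_1$ from the other $f_i$, we may assume that
$f_2,\dots,f_c$ vanish in $D$. Put
\[
H=Q/(f_1),\qquad H'=Q/(f_2,\dots,f_c).
\]
Both rings have embedding dimension $e$ and dimension less than $e$. So
neither is regular, and $\pd_Hk=\pd_{H'}k=\infty$.

Let $\cF$ consist of the $M\in\Db(R)$ such that $\widehat R\otimes_RM$ is
perfect over $H$. It is thick, and $k\notin\cF$. It contains $R$, because
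$f_2,\dots,f_c$ is $H$-regular, so we may view it as a thick subcategory of
$\Ds(R)$. It contains $A=H/(y_1,\dots,y_{e-1})$, because the $y_i$ are a
system of parameters of the Cohen--Macaulay ring $H$, hence a regular
sequence.

Finally, $D$ is an $H'$-module with $D/f_1D=A$ and $D/tD=k$. The element $f_1$
is regular on $H'$ and on $D$, and $H'/(f_1)=\widehat R$. By \eqref{pd},
\[
\pd_RA=\pd_{\widehat R}A=\pd_{H'}D=\pd_{H'}k-1=\infty.
\]
Hence $\Supp A=\{\m\}$ in $\Ds(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In every case $\XX$ is closed in $\Spec R$; in (C) this follows from
excellence.

\smallskip
\emph{The positive statements.} Proposition \ref{perf} and Lemma \ref{formal}
give (i)--(iv) and the description of $\Param\cT$ in case (A). They do so in
case (B) when $R$ is regular, since then $\Db(R)=\Dp(R)$.

Let $R$ be an excellent hypersurface. By Proposition \ref{hyp} and Lemma
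\ref{formal}, it is enough to check that each $R_\p$ satisfies $(*)$. Let $\q$
be a minimal prime of $\p\widehat R$. The map $R_\p\to\widehat R_\q$ is flat
and local. Its closed fibre is artinian, and regular by excellence, so it is a
field. The two rings therefore have the same dimension, depth and embedding
dimension. The ring $\widehat R_\q$ satisfies $(*)$, being a regular local
ring modulo one element. Hence so does $R_\p$.

\smallskip
\emph{The converses.} Suppose that $(R,\m,k)$ is not regular in case (B), or
is not a hypersurface in case (C). Since
(iii)$\Rightarrow$(ii)$\Rightarrow$(i), it is enough to refute (i) and (iv).

In case (B), put $\cF=\Dp(R)$ and $A=K(\m)$. In case (C), take $\cF$ and $A$
from Lemma \ref{test}. In both cases
\[
A\in\cF,\qquad k\notin\cF,\qquad\Supp A=\Supp k=\{\m\}.
\]
Choose a chain $\m=\p_0\supsetneq\p_1\supsetneq\dots\supsetneq\p_n$ in $\XX$
with $n=\dim\XX$. Put $\cP=\cF\cap\cS(\p_1)$ if $n\ge1$. If $n=0$, which can
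happen only in case (C), put $\cP=\cF$.

The subcategory $\cP$ is prime. In case (B), all Koszul complexes lie in
$\cF$, so $\II(\cP)=\II(\cS(\p_1))$. In case (C), $k\notin\cP$, so $\m$ is the
greatest element of $\II(\cP)$.

Thus $\cP$ is radical. It is not tame, because it contains $A$ but not $k$,
and these have the same support. So (iv) fails. The same two objects show that
\[
0=\cS(\p_0)\subsetneq\cP\subsetneq\cS(\p_1)\subsetneq\dots\subsetneq\cS(\p_n)
\]
is a chain of primes of length $n+1$ (ending at $\cP$ if $n=0$). The closure
of a point $\cP'$ of $\Esp\cT$ is $\bigcap_{M\notin\cP'}\Spp M$, the set of
primes contained in $\cP'$. Hence $\dim\Esp\cT\ge n+1$, and (i) fails.
\end{proof}

\section{Complement: the classification theorems}\label{s:class}

\begin{prop}\label{rad}
For any ring $R$, every thick subcategory of $\cT=\Dp(R)$ or $\cT=\Ds(R)$ is
radical.
\end{prop}

\begin{proof}
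Let $\cX$ be thick and $M\notin\cX$. By Zorn's lemma there is a thick
subcategory $\cP\supseteq\cX$ that is maximal subject to $M\notin\cP$. We must
show that $\cP$ is prime. The set $\II(\cP)$ is nonempty: for $\Dp(R)$ it
contains the zero ideal, and for $\Ds(R)$ we use (D) and Lemma \ref{gen}(a).

Let $I,J$ be maximal elements of $\II(\cP)$, and work in the $R$-linear
category $\cT/\cP$. By the maximality of $\cP$, the object $M$ lies in the
thick subcategory generated by $G(I)$. Each element of $I$ acts as zero on
$G(I)$, hence nilpotently on every object of that subcategory. The same holds
for $J$. So each element of $I+J$ acts nilpotently on every object of the
thick subcategory generated by $M$.

A nilpotent endomorphism of a nonzero object has nonzero cone. Applying this
to the generators of $I+J$ in turn gives $K(I+J)\otimes M\notin\cP$. For
$\Dp(R)$, it follows that $I+J\in\II(\cP)$. For $\Ds(R)$, fact (D) gives
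$\q\in\II(\cP)$ containing $I+J$. In both cases $I=J$ by maximality.
\end{proof}

For these two categories, condition (iv) therefore says that every thick
subcategory is tame. By Lemma \ref{formal} and Propositions \ref{perf} and
\ref{hyp}, this holds for $\Dp(R)$, and it holds for $\Ds(R)$ whenever all
localizations of $R$ at prime ideals satisfy $(*)$. Since
$\Supp G(\p)=\V(\p)$ for $\p\in\XX$, the thick subcategories then correspond
bijectively to the specialization-closed subsets of $\XX$. These are the
theorems of Hopkins--Neeman \cite{Ho,Ne} and of Takahashi \cite{T10}, the
latter in the non-local form due to Stevenson \cite{St}.

\end{document}
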